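\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ind}[2]{\langle #1,#2\rangle}

\title{Coleman Integration from the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Coleman's theorem provides a path-independent integral for rigid analytic $1$-forms on wide open subspaces of curves with good reduction. We give a short proof, including change of variables along arbitrary rigid morphisms. The constants of integration are fixed by a reciprocity law instead of by Frobenius. The only arithmetic input is that a curve over a finite field has finite class number.
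\end{abstract}

\section{Introduction}

A $1$-form on a $p$-adic curve is easily integrated one residue disc at a time, but this leaves a separate constant undetermined on each disc. For curves of good reduction, Coleman removed the ambiguity by requiring compatibility with a lift of Frobenius. Balakrishnan, Bradshaw and Kedlaya record the outcome as \cite[Theorem~5]{bbk}, the one theorem of their paper. They refer to the literature for its proof, and deduce their algorithms from it.

Here we prove that theorem by a shorter route. Choose the constants at random, obtaining a primitive $F$. For a function $g$, add up the residues of $F\,dg/g$, suitably interpreted, over all residue discs. By the residue theorem, the sum depends only on the divisor of the reduction of $g$. It can therefore be cancelled, for all $g$ at once, by adjusting the constants. The adjustment is unique up to a global constant, because divisor classes of degree zero on the special fibre are torsion. For the change of variables formula, one replaces $g$ by its norm.

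The proof uses no lift of Frobenius, no finiteness or comparison theorem in cohomology, no information on Frobenius eigenvalues, and no Jacobian variety. It is related to earlier work as follows.

\begin{itemize}
\item
\textit{Constructions by Frobenius.}
The original theory is due to Coleman \cite{col82}, \cite{col85} and Coleman--de Shalit \cite{cds}. It rests on the action of Frobenius on de Rham cohomology and on Weil's theorem about its eigenvalues. The treatments of Besser \cite{bes02} and Berkovich \cite{ber07} also use Frobenius. They go much further than we do, to iterated integrals and higher dimensions.

\item
\textit{Constructions by Lie groups.}
Zarhin \cite{zarhin} and Colmez \cite{colmez} avoid Frobenius by using logarithms of commutative algebraic groups, and they allow bad reduction. Their integrals concern algebraic forms and algebraic maps, whereas the theorem concerns rigid analytic ones. We share with them the device of dividing by the order of a torsion class.

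\item
\textit{Reciprocity laws.}
The law that we use is known as a \emph{property} of integrals already constructed; see Coleman \cite{col89}, Colmez \cite{colmez}, and recently Leonhardt--L\"udtke \cite[\S 3]{ll}. The closest work is Besser's. The double index of \S\ref{sec:index} is his \cite[\S 4]{bes00}, and so is the form of the law adopted here \cite[Corollary~4.11]{bes00}. In \cite[\S 3]{bes05} he proves the law for meromorphic forms by taking a trace to $\P^1$, and uses it to compare Coleman's integral with Colmez's. Our Lemma~\ref{lem:trace} is an analytic version of his projection formula, and the calculation on $\P^1$ in Proposition~\ref{prop:stable} is his. What we add is that the law can serve as the \emph{definition}: it has a solution for a simple reason (Proposition~\ref{prop:exist}), and it yields the whole theorem.
\end{itemize}

\section{Coleman's theorem}\label{sec:statement}

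Let $\cO$ be the valuation ring of $\Cp$ and $k=\overline{\mathbb{F}}_p$ its residue field. Fix a homomorphism $\Log:\Cp^\times\to\Cp$ given by the usual series on $|t-1|<1$. We regard rigid spaces as Berkovich spaces, so that ordinary topological arguments apply; this does not change the morphisms between the spaces below \cite[\S 1.6]{ber93}. Divisors, and functions such as $\Log t$, refer to $\Cp$-points only.

\begin{definition}
A \emph{curve} $X$ is a smooth proper connected $\cO$-scheme of relative dimension $1$. Write $\Xbar$ for its special fibre and $X_\Q$ for its analytic generic fibre. The latter consists of a point $\xi$, reducing to the generic point of $\Xbar$, and the \emph{residue discs} $D_x$ for $x\in\Xbar(k)$. Each $D_x$ is an open unit disc.

A \emph{wide open} is the complement in $X_\Q$ of finitely many disjoint closed discs, of radii $\geq0$, each lying in a residue disc.
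\end{definition}

\begin{theorem}[Coleman]\label{thm:main}
There are maps $\mu_W:\Div^0(W)\times\Omega^1(W)\to\Cp$, one for each wide open $W$ of each curve, with the following properties.
\begin{enumerate}
\item[(a)] $\mu_W$ is additive in the divisor and $\Cp$-linear in the form.
\item[(b)] Suppose that a coordinate $t$ identifies $W\cap D_x$ with an open disc or annulus, on which $\omega=\sum_i c_it^i\,dt$. Then for $P,Q\in W\cap D_x$,
\[
\mu_W((Q)-(P),\omega)=c_{-1}\Log\frac{t(Q)}{t(P)}
+\sum_{i\neq-1}c_i\,\frac{t(Q)^{i+1}-t(P)^{i+1}}{i+1}.
\]
\item[(c)] For every morphism $\psi:W\to W'$ to a wide open of a curve $X'$,
\[
\mu_W(E,\psi^*\omega)=\mu_{W'}(\psi(E),\omega).
\]
More generally, let $\psi$ be a morphism relative to a continuous automorphism $\sigma$ of $\Cp$, so that $\psi^*$ is $\sigma$-semilinear. Then $\mu_W(E,\psi^*\omega)=\sigma(\mu_{W'}(\psi(E),\omega))$, where the left side uses the branch $\sigma\circ\Log\circ\,\sigma^{-1}$.
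\item[(d)] $\mu_W(\sum_i n_i(P_i),df)=\sum_i n_if(P_i)$ for $f\in\cO(W)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have made explicit two conventions left implicit in \cite{bbk}. The first is the action of $\sigma$ on values and on the branch, which is forced by (d) and (b). If $\sigma$ fixes $\Log p$, the branch does not change.

The second is connectedness. In \cite{bbk}, a wide open is a set $\{|f|<\lambda\}$ with $f$ rational and $|f(\xi)|=1<\lambda$. Such a set can be disconnected, as for $f=(t-p)/t^2$ and $\lambda$ near $1$. In that case no linear $\mu_W$ satisfies (d) for the characteristic function of a component. If the set is connected, it is a wide open in our sense. Indeed, on the path from $\xi$ to each pole of $f$, take the first point where $|f|=\lambda$ and delete the closed disc that it bounds. What remains lies in $\{|f|<\lambda\}$ by the maximum principle, and is open and closed there.
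\end{remark}

We use five standard facts, none of which involves integration. A \emph{holed disc} is a space
\[
V=\{|t|<r\}\setminus\textstyle\bigcup_i\{|t-a_i|\leq r_i\},
\]
where the deleted discs are finite in number, disjoint, and contained in $\{|t|<r\}$. Examples are open discs, open annuli, and the sets $W\cap D_x$.

\begin{enumerate}
\item[(F1)]
The residue discs are the connected components of $X_\Q\setminus\{\xi\}$. The wide opens are connected and form a basis of neighbourhoods of $\xi$. Holed discs form a basis of the topology of each residue disc. The $\Cp$-points are dense. (See \cite[Chapter~4]{ber90}, \cite{bpr}.)

\item[(F2)]
The ring $K_\xi$ of germs of analytic functions at $\xi$ is a field. For the absolute value at $\xi$, it has value group $|\Cp^\times|$ and residue field $k(\Xbar)$. If $|g(\xi)|=1$ and $t$ is a coordinate on $D_x$, then $|g|=|t|^{\ord_x\overline g}$ near the boundary of $D_x$. (See \cite[\S 5]{bpr}.)

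\item[(F3)]
An analytic function on a holed disc $V$ has a unique Mittag-Leffler expansion $\sum_{n\geq0}b_nt^n+\sum_i\sum_{n\geq1}b_{i,n}(t-a_i)^{-n}$, whose parts converge on $|t|<r$ and on $|t-a_i|>r_i$ respectively. A unit on $V$ has the form $c\prod_i(t-a_i)^{n_i}(1+h)$ with $|h|<1$ throughout $V$. (Apply \cite[\S 2.2]{fvdp} to affinoids exhausting $V$.)

\item[(F4)]
A nonconstant morphism of smooth boundaryless analytic curves is locally finite and flat (\cite[\S 3.1]{ber93}, \cite[3.5.10]{ducros}). In particular, if $\psi$ is a morphism defined near $\xi$ with $\psi(\xi)=\xi'\in X'_\Q$, it restricts to a finite flat map $U\to U'$ of constant degree between arbitrarily small open neighbourhoods, with $\xi$ the only point of $U$ over $\xi'$.

\item[(F5)]
Every divisor of degree zero on $\Xbar$ has a nonzero multiple which is principal. (The curve and the divisor are defined over a finite field, where the class number is finite by Riemann--Roch.)
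\end{enumerate}

\section{Construction of the integral}

\subsection{Local primitives and the double index}\label{sec:index}

\begin{definition}
A function on an open set $V$ is \emph{elementary} if it has the form $H+\sum_i c_i\Log u_i$, a finite sum with $H\in\cO(V)$, $u_i\in\cO(V)^\times$ and $c_i\in\Cp$. A function $F$ on a wide open $W$ is \emph{piecewise elementary} if it is elementary on each $W\cap D_x$. It is a \emph{primitive} of $\omega\in\Omega^1(W)$ if in addition $dF=\omega$.
\end{definition}

Elementary functions pull back to elementary functions under any morphism.

\begin{lemma}\label{lem:local}
On a holed disc, every $1$-form is the differential of an elementary function, which is unique up to an additive constant.
\end{lemma}
\begin{proof}
By the second part of (F3), the elementary functions are those of the form $H+\sum_i c_i\Log(t-a_i)$ with $H$ analytic. Now integrate the Mittag-Leffler expansion termwise; this preserves convergence because the regions are given by strict inequalities. Uniqueness follows from uniqueness of the expansion.
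\qed\end{proof}

Hence every $\omega\in\Omega^1(W)$ has primitives, and any two differ by a constant on each $W\cap D_x$.

Let $t$ be a coordinate on $D_x$. Let $R_x$ and $L_x$ be the spaces of germs, as $r\to1$, of analytic and of elementary functions on the \emph{boundary annuli} $r<|t|<1$. Then $L_x=R_x\oplus\Cp\Log t$. Put $\Res_x(\sum_i c_it^i\,dt)=c_{-1}$. This functional kills $dR_x$ and sends $dt/t$ to $1$, and these properties characterize it. By (F3) it does not depend on $t$, and (F2) gives $\Res_x(dg/g)=\ord_x\overline g$ when $|g(\xi)|=1$.

The form $\Res_x(F\,dG)$ is alternating on $R_x$, and $R_x$ has codimension one in $L_x$. So there is a unique alternating bilinear form on $L_x$, Besser's \emph{double index}, with
\[
\ind FG_x=\Res_x(F\,dG)\qquad(F\in R_x,\ G\in L_x).
\]
For $F,G$ piecewise elementary on a wide open, put
\[
\ind FG=\sum_{x\in\Xbar(k)}\ind FG_x .
\]
The sum is finite: for almost all $x$, both functions are analytic on the whole of $D_x$, and then the index vanishes. It depends only on the germs of $F$ and $G$ at $\xi$.

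\subsection{Traces}

Given $\psi:U\to U'$ as in (F4) and a function $G$ on $U$, define $\Tr G$ on $U'$ by summing over fibres with multiplicities. On analytic functions this is the usual trace. For a unit $g$ we have $\Tr\Log g=\Log\Nm g$, where $\Nm$ is the norm. Thus $\Tr$ preserves elementary functions.

\begin{lemma}\label{lem:trace}
Let $\psi:U\to U'$ be as in \textup{(F4)}. If $F$ is piecewise elementary near $\xi'$, then $\psi^*F$ is piecewise elementary near $\xi$, and for $G$ elementary on $U$,
\[
\ind{\psi^*F}{G}=\ind{F}{\Tr G}.
\]
\end{lemma}
\begin{proof}
Let $V\subseteq U$ be a small wide open. Each $V\cap D_x$ is connected and its image misses $\xi'$, so the image lies in one residue disc $D_{x'}$. This proves the first assertion. We say that $x$ lies over $x'$.

We next describe $\psi$ on boundary annuli. Let $t,t'$ be coordinates on $D_x,D_{x'}$. By continuity at $\xi$, $|\psi^*t'|$ tends to $1$ from below as $|t|\to1$. By (F3), near the boundary we therefore have
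\begin{equation}\label{eq:shape}
\psi^*t'=ct^{e}(1+h),\qquad |c|=1,\quad e=e_x\geq1,\quad |h|<1 .
\end{equation}
So for $r$ near $1$, the annulus $A_x=\{r^{1/e}<|t|<1\}$ is finite of degree $e$ over $A'=\{r<|t'|<1\}$. Since $\psi$ has finite degree, only finitely many $x$ lie over a given $x'$. Shrink $V$ so that it meets each of these $D_x$ in a boundary annulus where \eqref{eq:shape} holds. Finite maps are closed, so $\psi(U\setminus V)$ is closed. It misses $\xi'$, hence misses $A'$ for $r$ near $1$. Then $\psi^{-1}(A')$ is the disjoint union of the $A_x$.

It now suffices to prove, for the trace $\Tr_x$ along $A_x\to A'$, that
\begin{equation}\label{eq:localtrace}
\ind{\psi^*F}{G}_x=\ind{F}{\Tr_xG}_{x'}\qquad(F\in L_{x'},\ G\in L_x).
\end{equation}
By \eqref{eq:shape}, $\psi^*$ multiplies residues by $e$, and so it multiplies double indices by $e$. As $\Tr_x\psi^*=e$, this proves \eqref{eq:localtrace} for $G\in\psi^*L_{x'}$. Since $L_x=\psi^*L_{x'}+R_x$, we may now assume $G\in R_x$. Write
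\[
G\,\psi^*dF=a\,\psi^*(dt'/t')+dH\qquad(a\in\Cp,\ H\in R_x).
\]
Summing over the $e$ local inverses of $\psi$ away from the branch points gives
\[
(\Tr_xG)\,dF=ea\,dt'/t'+d(\Tr_xH).
\]
Both displayed forms have residue $ea$, so both sides of \eqref{eq:localtrace} equal $-ea$.
\qed\end{proof}

The residue theorem for wide opens is well known (see \cite{col89}); we include the proof, since it is now immediate.

\begin{lemma}\label{lem:residue}
If $\eta$ is a $1$-form analytic near $\xi$, then $\sum_x\Res_x\eta=0$.
\end{lemma}
\begin{proof}
On $\P^1$, Lemma~\ref{lem:local} writes $\eta$ near $\xi$ as an exact form plus a combination of forms $dt/(t-a)$ with $a\in\cO$. Each of these has residue $1$ at $\overline a$, residue $-1$ at $\infty$, and no others.

In general, choose $f\in K_\xi$ of absolute value $1$ with nonconstant reduction. It maps $\xi$ to the point $\xi'$ of $\P^1$. Since $K_\xi$ is a field, $\eta=h\,df$ with $h\in K_\xi$. By Lemma~\ref{lem:trace},
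\[
\sum_x\Res_x\eta=\ind{h}{f^*t}=\ind{\Tr h}{t}=\sum_{x'}\Res_{x'}\bigl((\Tr h)\,dt\bigr)=0.
\]
\qed\end{proof}

\subsection{Fixing the constants}

\begin{definition}
A primitive $F$ is \emph{balanced} if $\ind F{\Log g}=0$ for all $g\in K_\xi^\times$.
\end{definition}

\begin{proposition}\label{prop:exist}
Every $\omega\in\Omega^1(W)$ has a balanced primitive, and it is unique up to an additive constant.
\end{proposition}
\begin{proof}
Take any primitive $F$, and consider the homomorphism
\[
\chi:K_\xi^\times\to\Cp,\qquad \chi(g)=\ind F{\Log g}.
\]
If $g=c(1+h)$ with $c\in\Cp^\times$ and $|h(\xi)|<1$, then $\Log g$ is analytic near $\xi$, and Lemma~\ref{lem:residue} gives
\[
\chi(g)=-\sum_x\Res_x\bigl((\Log g)\,\omega\bigr)=0.
\]
By (F2), the quotient of $K_\xi^\times$ by these elements is $k(\Xbar)^\times/k^\times$, which is the group of principal divisors on $\Xbar$. So $\chi$ is a homomorphism on that group. As $\Cp$ is divisible, $\chi$ extends to $\Div(\Xbar)$. In other words, there are constants $c_x$ with
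\[
\chi(g)=\sum_x c_x\ord_x\overline g\qquad\text{whenever }|g(\xi)|=1.
\]
Since $\ind{c_x}{\Log g}_x=c_x\ord_x\overline g$, subtracting $c_x$ from $F$ on each $W\cap D_x$ makes $F$ balanced.

Two balanced primitives differ by constants $c_x$ such that $\sum_xc_x\ord_x\overline g=0$ for all $\overline g$. Given $x$ and $y$, use (F5) to choose $\overline g$ with divisor $N(y)-N(x)$, where $N\geq1$. Then $c_x=c_y$.
\qed\end{proof}

\begin{proposition}\label{prop:stable}
\begin{enumerate}
\item[(i)] Let $\psi$ be a morphism defined near $\xi$ with $\psi(\xi)=\xi'$. If $F$ is balanced near $\xi'$, then $\psi^*F$ is balanced near $\xi$.
\item[(ii)] A function which is elementary on a wide open is balanced.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Given $g$, take $U$ in (F4) so small that $g$ is a unit on it. By Lemma~\ref{lem:trace},
\[
\ind{\psi^*F}{\Log g}=\ind F{\Log\Nm g}=0.
\]

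(ii) An analytic $H$ is balanced, by Lemma~\ref{lem:residue} applied to $H\,dg/g$. It remains to treat $\Log u$ for a unit $u$, which we scale so that $|u(\xi)|=1$. If $\overline u$ is constant, then $\Log u$ is analytic near $\xi$. Otherwise $u$ maps $\xi$ to the point $\xi'$ of $\P^1$, and (i) reduces us to $\Log t$ on $\P^1$.

By the proof of Proposition~\ref{prop:exist}, it is enough to test functions $g$ whose reductions generate $k(t)^\times/k^\times$. For $g=t$, all indices vanish because the index is alternating. For $g=t-a$ with $|a|=1$, the only possible contributions are
\begin{align*}
\ind{\Log t}{\Log(t-a)}_0&=-\Res_0\bigl(\Log(t-a)\,dt/t\bigr)=-\Log(-a),\\
\ind{\Log t}{\Log(t-a)}_{\overline a}&=\Res_{\overline a}\bigl((\Log t)\,dt/(t-a)\bigr)=\Log a,\\
\ind{\Log t}{\Log(t-a)}_\infty&=\ind{\Log t}{\Log(1-a/t)}_\infty=0.
\end{align*}
Their sum is zero, since $\Log(-1)=0$.
\qed\end{proof}

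\subsection{Proof of Theorem~\ref{thm:main}}

Let $F$ be a balanced primitive of $\omega$ on $W$, and define
\[
\mu_W\Bigl(\sum_i n_i(P_i),\omega\Bigr)=\sum_i n_iF(P_i).
\]
This is well defined by Proposition~\ref{prop:exist}. Property (a) holds because being balanced is a linear condition. Property (b) follows from the uniqueness in Lemma~\ref{lem:local}, and (d) from Proposition~\ref{prop:stable}(ii).

For (c), let $\psi:W\to W'$ be a morphism over $\Cp$. Let $F'$ and $F$ be balanced primitives of $\omega$ and $\psi^*\omega$. We must show that $\delta=\psi^*F'-F$ is constant. As $W$ is connected and its $\Cp$-points are dense, it suffices to show that every $z\in W$ has a neighbourhood on whose $\Cp$-points $\delta$ is constant.

\begin{enumerate}
\item
\textit{Suppose $z=\xi$.} If $\psi(\xi)=\xi'$, then $\psi^*F'$ is balanced near $\xi$ by Proposition~\ref{prop:stable}(i). If not, a neighbourhood of $\xi$ maps into a single residue disc. Then $\psi^*F'$ is elementary near $\xi$, hence balanced by Proposition~\ref{prop:stable}(ii). In both cases, Proposition~\ref{prop:exist} shows that $\delta$ is constant on a smaller wide open.

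\item
\textit{Suppose $z\neq\xi$ and $\psi(z)\neq\xi'$.} Both $F$ and $\psi^*F'$ are elementary on a small holed disc around $z$, so Lemma~\ref{lem:local} applies.

\item
\textit{Suppose $z\in D_x$ and $\psi(z)=\xi'$.} The residue field of the valuation at $z$ contains $k(\Xbar')$, so $z$ is a point of type~2. That is, $z$ is the supremum norm on a disc $|t-a|\leq|b|$ with $0<|b|<1$. The coordinate $(t-a)/b$ identifies $W\cap D_x$ with a wide open of $\P^1$ having $z$ as its point $\xi$. There $F$ is elementary, hence balanced, and we are back in case~1.
\end{enumerate}

Finally, a morphism relative to $\sigma$ is a $\Cp$-morphism $W\to W'\otimes_\sigma\Cp$ followed by the projection to $W'$. Since $\sigma$ is an isometry, base change by $\sigma$ carries residue discs, elementary functions and double indices to their counterparts for the branch $\sigma\circ\Log\circ\,\sigma^{-1}$. It therefore carries balanced primitives to balanced primitives. This gives (c) for the projection, and hence in general. \qed

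\section{Explicit integrals}

Write $\int_P^Q\omega=\mu_W((Q)-(P),\omega)$. The construction expresses this number as a finite sum of local terms.

\begin{corollary}
Let $P\in W\cap D_x$ and $Q\in W\cap D_y$ with $x\neq y$. Let $g$ be a rational function with $|g(\xi)|=1$ and $\divisor\overline g=N(y)-N(x)$, where $N\geq1$. For any primitive $G$ of $\omega$ with $G(P)=G(Q)=0$,
\[
\int_P^Q\omega=-\frac1N\ind G{\Log g}.
\]
\end{corollary}
\begin{proof}
A balanced primitive $F$ equals $G+c_z$ on each $W\cap D_z$. Thus $0=\ind G{\Log g}+N(c_y-c_x)$, and $c_y-c_x=F(Q)-F(P)$.
\qed\end{proof}

For holomorphic $\omega$, this is the familiar method of multiplying a divisor class into the kernel of reduction; compare \cite{mp}.

\begin{remark}
Frobenius equivariance is now a consequence of the construction. If $\phi$ is a $\Cp$-linear Frobenius lift with $\phi^*\omega_i=df_i+\sum_jM_{ij}\omega_j$, then (a), (c) and (d) give
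\[
\int_{\phi(P)}^{\phi(Q)}\omega_i=f_i(Q)-f_i(P)+\sum_jM_{ij}\int_P^Q\omega_j .
\]
This is the linear system solved in \cite[\S 3.3]{bbk}, so the algorithms there compute the integral defined here. Solving the system still requires that $M-I$ be invertible. That fact, like the precision and running time estimates of \cite{bbk}, is not part of Theorem~\ref{thm:main}, and we do not reprove it.
\end{remark}

\begin{example}
We evaluate exactly an integral on Lepr\'evost's curve which is computed numerically in \cite[\S 4.3]{bbk}. Put $(u,v)=(x,4y)$ in the model used there, and let $p$ be a prime of good reduction. The data become
\[
v^2=(u-1)^4+16u^3(u+1)^2,\quad P=(-1,4),\quad Q=(0,1),\quad \omega_2=2u^2\,du/v.
\]
Let $P'=(-1,-4)$ and $R=(1,8)$. Multiplying each function below by its hyperelliptic conjugate, one finds
\begin{align*}
g_1&=v-(u-1)^2, &\divisor g_1&=3Q+2P-5\infty,\\
g_2&=g_1-8u^3, &\divisor g_2&=4Q+P'+R-6\infty,\\
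g_3&=g_1-8u^2, &\divisor g_3&=2Q+3R-5\infty.
\end{align*}
So $g=g_2^{15}g_1^{-7}g_3^{-5}(u+1)^{-15}$ has divisor $29Q-29P$. In the parameter $\tau=4u^2/v$ at infinity, $g_1,g_2,g_3$ are monomials times $1+\gamma\tau+O(\tau^2)$, with $\gamma=-\frac14,-\frac12,-\frac94$ respectively. Since $u$ is even in $\tau$, we get $g=c\,(1+\frac{11}2\tau+O(\tau^2))$.

The balanced primitive $F$ of $\omega_2$ is meromorphic on every residue disc. Its only pole is at infinity, where $F=\tau^{-1}+O(1)$. Adding the residues of $F\,dg/g$ gives $29(F(Q)-F(P))+\frac{11}2=0$, that is,
\[
\int_P^Q\omega_2=-\frac{11}{58}.
\]
For $p=11$ this is $7\cdot11+6\cdot11^2+3\cdot11^3+11^4+5\cdot11^5+O(11^6)$, in agreement with \cite{bbk}.
\end{example}

\section{Future directions}

The construction covers single integrals only. It would be interesting to know whether the triple index of Besser and de Jeu \cite{bdj} can define double integrals in the same way. We have also not analysed the cost or the precision loss of the formula in the corollary, where division by $N$ takes the place of inverting $M-I$.

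\end{document}
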